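\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{enumerate}
\usepackage[hmargin=2.25cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{The Kac walk on free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Delta}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\O}{\mathcal{O}}

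\begin{document}

\begin{abstract}
We study the Kac walk on the free orthogonal and free unitary quantum groups, in which each step applies a uniform quantum rotation to $k$ randomly chosen coordinates out of $N$. This walk is not central. We prove that it has a spectral gap as soon as $k$ exceeds an absolute constant, and that the gap is then exactly $k(k-1)/(N(N-1))$. We also show, for every fixed $k\geqslant 2$, that the law of the fundamental character has no cut-off. In the orthogonal case it moves from the Gaussian law to the semicircle law through the $q$-Gaussian laws.
\end{abstract}

\maketitle

\section{Introduction}

The speed of convergence of random walks on free quantum groups was first estimated by A. Freslon, who proved in \cite{Fre19, Fre18} that walks driven by quantum conjugacy classes of rotations, transpositions and complex reflections have a cut-off. Limit profiles and the case of Brownian motions followed in \cite{FTW22, Del24, Del26}. All these walks are \emph{central}, so that the transition operator acts on each irreducible representation by an explicit scalar. For a walk made of local moves it acts instead by matrices of exponentially large size, and to our knowledge no rate of convergence valid in all representations was known for such a walk. In this paper we compute this rate for the quantum version of the most classical example.

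In the walk introduced by M. Kac in \cite{Kac56}, one picks two coordinates out of $N$ and rotates them by a uniform angle. Kac's conjecture that the spectral gap has order $1/N$ was proved by E. Janvresse \cite{Jan01}. The exact value $(N+2)/(2N(N-1))$ is due to D. Maslen \cite{Mas03} and to E. Carlen, M. Carvalho and M. Loss \cite{CCL03}, and for recent work on the mixing time we refer to \cite{PS26, Liu26, Jia26}. What was transposed to quantum groups in \cite{Fre19} is the conjugation-invariant simplification of this walk, studied in \cite{Ros94, HJ17}. The walk itself also has a natural analogue on $O_{N}^{+}$ and $U_{N}^{+}$: pick $k$ coordinates and apply the Haar state of the copy of $O_{k}^{+}$ or $U_{k}^{+}$ acting on them. Our main result is that, for all $k$ larger than an absolute constant and all $N > k$, its spectral gap is
\begin{equation*}
\gamma_{N, k} = \frac{k(k-1)}{N(N-1)}.
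\end{equation*}
For fixed $k$, the quantum walk is therefore slower than the classical one by a factor of order $N$.

The heart of the proof is the computation of the angle between the stabilizers of two basis vectors. That these two quantum subgroups generate the whole quantum group is known from the work of M. Brannan, B. Collins and R. Vergnioux \cite{BCV17} and of A. Chirvasitu \cite{Chi15}. This says that the angle is non-zero in each representation, with no uniformity. We prove that for large $N$ the supremum of its cosine over all representations is exactly $1/(N-1)$. The difficulty is that the degree of the representation can be arbitrarily large compared with $N$, and that the usual bases of invariant vectors are then very far from orthonormal. We avoid comparing them with an orthonormal basis by bounding a spectral radius in an $\ell^{1}$-norm, using a cluster expansion in which all the degree-dependent contributions cancel.

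Our second result explains the slowness. The number $\gamma_{N, k}$ is the probability that two given coordinates take part in the same step, and we show that a crossing between two strings survives until this happens. As a consequence, for every fixed $k\geqslant 2$, the fundamental character of $O_{N}^{+}$ after $\tau/\gamma_{N, k}$ steps is asymptotically a $q$-Gaussian variable in the sense of M. Bo\.zejko and R. Speicher \cite{BS91}, with $q = e^{-\tau}$. At the level of this character, the walk first imitates the classical group and then becomes free gradually, without any cut-off.

The threshold on $k$ given by our proof is very large and we have not tried to optimize it. Below it our results are weaker. For $O_{N}^{+}$ and every $k\geqslant 3$, we prove by a different argument that the gap in degree at most $n$ is bounded below by $c^{1+\log^{*}n}\gamma_{N, k}$, where $\log^{*}$ is the iterated logarithm. For $k = 2$, we determine the asymptotics of the gap in each fixed degree, but we do not know whether there is a uniform gap.

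The paper is organized as follows. Section \ref{sec:preliminaries} fixes notations and defines the walk. Section \ref{sec:angle} contains the cluster expansion and the computation of the angle, which is Theorem \ref{thm:angle}. In Section \ref{sec:gap} we deduce the value of the gap in Theorem \ref{thm:gap} and treat small values of $k$ in Theorem \ref{thm:small}. The $q$-Gaussian limit is Theorem \ref{thm:qgaussian} in Section \ref{sec:character}.

\section{Preliminaries}\label{sec:preliminaries}

We use the language of \cite[Sec 2]{Fre18} for compact quantum groups. The $*$-algebra $\O(U_{N}^{+})$ is universally generated by the coefficients of a matrix $u = (u_{ij})_{1\leqslant i, j\leqslant N}$ such that $u$ and $\overline{u} = (u_{ij}^{*})$ are unitary, and $\O(O_{N}^{+})$ is its quotient by the relation $u = \overline{u}$ \cite{Wan95}. Unless otherwise stated, $\G_{N}$ denotes either of these two quantum groups. Its Haar state $h$ is a trace.

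For a state $\varphi$ on $\O(\G_{N})$ and a unitary representation $v$, we set $\widehat{\varphi}(v) = (\id\otimes\varphi)(v)$. This turns convolution into the product of operators, and $\widehat{h}(v)$ is the orthogonal projection onto the invariant vectors. The \emph{spectral gap} of $\varphi$ is
\begin{equation*}
\gamma(\varphi) = 1 - \sup_{v}\|\widehat{\varphi}(v) - \widehat{h}(v)\|,
\end{equation*}
where $v$ runs over all finite-dimensional unitary representations. By the Peter-Weyl theory, the supremum is the norm of the Markov operator $(\id\otimes\varphi)\circ\D$ on the orthogonal complement of the constants in $L^{2}(\G_{N})$.

Let $V = \C^{N}$, with basis $(e_{i})_{i\in [N]}$, where $[N] = \{1, \ldots, N\}$. A \emph{pattern} of length $n$ is a sequence $w$ of $n$ colours $\circ$ or $\bullet$, the two colours being identified in the orthogonal case. Its positions are called \emph{sites}. Two sites are \emph{compatible} if their colours are opposite, which always holds in the orthogonal case. We denote by $V^{w}$ the space $V^{\otimes n}$ with the representation given by $u$ at the white sites and $\overline{u}$ at the black ones. Its basis vectors $e_{i_{1}}\otimes\cdots\otimes e_{i_{n}}$ are called \emph{words} in the \emph{letters} $1, \ldots, N$. We will need the following facts, valid for $N\geqslant 2$ (see \cite{Ban96, Ban97, BC07}).

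\begin{enumerate}[(R1)]
\item To a non-crossing pairing of the sites into compatible pairs, associate the vector obtained by putting $\sum_{i}e_{i}\otimes e_{i}$ on each pair. These vectors form a basis of the invariant vectors of $V^{w}$.
\item Let $H_{w}\subset V^{w}$ be the common kernel of the contractions $e_{i}\otimes e_{j}\mapsto\delta_{ij}$ of consecutive compatible sites. The $H_{w}$ form a complete family of irreducible representations. We call $\vert w\vert$ the \emph{degree} of $H_{w}$.
\item $H_{w}\otimes H_{w'}$ is the direct sum of the $H_{ab}$ over all decompositions $w = ag$, $w' = \overline{g}b$, where $\overline{g}$ is $g$ read backwards with the colours exchanged. The summand $H_{ab}$ is obtained by inserting $\vert g\vert$ nested pairs between $a$ and $b$ and projecting onto $H_{w}\otimes H_{w'}$.
\end{enumerate}

For $A\subset [N]$, let $\G_{A}\subset\G_{N}$ be the copy of $\G_{\vert A\vert}$ which acts on the coordinates in $A$ and fixes the other ones. We denote by $h_{A}$ its Haar state, seen as a state on $\O(\G_{N})$, and by $E_{A}$ the projection $\widehat{h}_{A}$ in the representation under consideration. We write $E = E_{[N]}$. On a word, $E_{A}$ leaves the letters outside $A$ untouched and acts on the remaining sites as the Haar projection of $\G_{\vert A\vert}$.

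\begin{de}
For $2\leqslant k\leqslant N$, the \emph{Kac walk} on $\G_{N}$ with blocks of size $k$ is the random walk associated to the state
\begin{equation*}
\varphi_{N, k} = \binom{N}{k}^{-1}\sum_{\vert A\vert = k}h_{A}.
\end{equation*}
Its transition operator is $T = \Av_{A}E_{A}$, where $\Av_{A}$ is the average over the subsets of size $k$. In particular $0\leqslant T\leqslant 1$.
\end{de}

Let us explain why the total variation distance of \cite{Fre18} is not used here. The convolution powers of $\varphi_{N, k}$ are traces, and $L^{\infty}(\G_{N})$ is a factor for $N\geqslant 3$ \cite{Ban97, VV07}. If one of them extended normally to $L^{\infty}(\G_{N})$, it would equal $h$. Proposition \ref{prop:upper} below shows that this never happens for $k < N$.

We end this section with two operations which commute with the projections $E_{A}$. For $x\in V^{w}$, set
\begin{equation*}
\eta(x) = \sum_{i=1}^{N}e_{i}\otimes x\otimes e_{i},
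\end{equation*}
the two new sites being given opposite colours.

\begin{lem}\label{lem:operations}
Inserting a $\G_{A}$-invariant vector at a given place between the sites commutes with $E_{A}$. Moreover, $E_{A}\eta = \eta E_{A}$.
\end{lem}

\begin{proof}
The insertion is an intertwiner of representations of $\G_{A}$. For the second assertion, assume for instance that the first site is white and let $X\in V^{w}\otimes\O(\G_{N})$ be the image of $x$ under the coaction. Then
\begin{equation*}
E_{A}\eta(x) = \sum_{a, b}e_{a}\otimes(\id\otimes h_{A})\Big(\sum_{i}u_{ai}Xu_{bi}^{*}\Big)\otimes e_{b}.
\end{equation*}
Since $h_{A}$ is a trace and $\sum_{i}u_{bi}^{*}u_{ai} = \delta_{ab}$, this is $\eta(E_{A}x)$.
\end{proof}

\section{The angle between two stabilizers}\label{sec:angle}

Let $P_{i} = E_{[N]\setminus\{i\}}$ be the projection associated to the stabilizer of $e_{i}$, and let $\M_{i}^{w}\subset V^{w}$ be its range. Our goal is to compute $\|P_{2}P_{1} - E\|$. Throughout this section we set
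\begin{equation*}
M = N - 1 \quad\text{and}\quad \epsilon = (M-2)^{-1/4},
\end{equation*}
and we assume that $N$ is large enough for $120\epsilon\leqslant 1$ to hold.

\subsection{Diagrams}

A \emph{diagram} on $w$ is a non-crossing partition $m$ of the sites into singletons and compatible pairs, called \emph{arcs}. Let $\xi_{m}^{i}$ be the unit vector obtained by putting $e_{i}$ on each singleton and $N^{-1/2}\sum_{j}e_{j}\otimes e_{j}$ on each arc.

If we put instead on each arc the vector
\begin{equation}\label{eq:primedarc}
\frac{1}{\sqrt{M}}\sum_{j\neq i}e_{j}\otimes e_{j} = \sqrt{\frac{N}{M}}\Big(\frac{1}{\sqrt{N}}\sum_{j}e_{j}\otimes e_{j}\Big) - \frac{1}{\sqrt{M}}\,e_{i}\otimes e_{i},
\end{equation}
we get a basis of $\M_{i}^{w}$ by (R1). The two families are related by a triangular matrix, so the vectors $\xi_{m}^{i}$ also form a basis of $\M_{i}^{w}$. We denote by $\|\cdot\|_{1}$ the $\ell^{1}$-norm of the coordinates in this basis. It is controlled by the Hilbert norm at an exponential cost, which we will only have to pay on clusters.

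\begin{lem}\label{lem:conversion}
If $\vert w\vert = n$ and $x\in\M_{i}^{w}$, then $\|x\|_{1}\leqslant 6^{n}\|x\|$.
\end{lem}

\begin{proof}
Consider first a combination $y = \sum_{\pi}c_{\pi}y_{\pi}$, where $\pi$ runs over non-crossing pairings of $r$ sites and $y_{\pi}$ carries the vector \eqref{eq:primedarc} on each pair. We claim that $\sum_{\pi}\vert c_{\pi}\vert\leqslant 3^{r}\|y\|$.

Let $0 < \rho < 1/2$ satisfy $\rho + \rho^{-1} = M$, let $(f_{0}, f_{1})$ be the canonical basis of $\C^{2}$, and set $\omega = f_{0}\otimes f_{1} + \rho f_{1}\otimes f_{0}$. The vector $\rho^{-1/2}\omega$ satisfies the zig-zag identities and has squared norm $M$. Putting $\omega/\sqrt{1+\rho^{2}}$ on each pair therefore gives vectors of $(\C^{2})^{\otimes r}$ with the same Gram matrix as the $y_{\pi}$, and we may work with these.

We complete them into the link basis, which is the dual canonical basis of \cite{FK97}. A \emph{link vector} is given by a non-crossing family of pairs, each carrying $\omega$, such that no unmatched site lies inside a pair and the unmatched sites read $f_{1}\cdots f_{1}f_{0}\cdots f_{0}$. Matching brackets shows that there are $2^{r}$ link vectors. Appending $f_{0}$ to a link vector gives a link vector. When $f_{1}$ is appended, we move it to the left through the unmatched $f_{0}$'s with the rule
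\begin{equation*}
f_{0}\otimes f_{1} = \omega - \rho f_{1}\otimes f_{0}.
\end{equation*}
This gives a combination of link vectors whose coefficients have total modulus at most $1 + \rho + \rho^{2} + \cdots\leqslant 2$. Thus each tensor product of $f_{0}$'s and $f_{1}$'s is a combination of link vectors with total modulus at most $2^{r}$, and the link vectors form a basis. Hence
\begin{equation*}
\sum_{\pi}\vert c_{\pi}\vert\leqslant (1+\rho^{2})^{r/4}\,2^{r}\,2^{r/2}\|y\|\leqslant 3^{r}\|y\|,
\end{equation*}
which is the claim.

Now split $x$ orthogonally according to the set of sites which carry the letter $i$. There are at most $2^{n}$ pieces, so the sum of their norms is at most $2^{n/2}\|x\|$. Apply the claim to each piece, then expand each of the at most $n/2$ pairs with \eqref{eq:primedarc}, at the cost of a factor $2$ per pair.
\end{proof}

\subsection{Clusters}

Let $\HH = \G_{[N]\setminus\{2\}}$, a copy of $\G_{M}$ acting on $V' = e_{2}^{\perp}$. In any representation of $\HH$, let $\Pi_{l}$ be the projection onto the sum of the irreducible subrepresentations of degree $l$, so that $\Pi_{0} = P_{2}$. Write
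\begin{equation*}
\eta(x) = e_{2}\otimes x\otimes e_{2} + \eta'(x).
\end{equation*}
The next lemma says that lowering the degree is costly. Its first part is a form of the estimate behind the property of rapid decay \cite{Ver07}, and we include a short proof.

\begin{lem}\label{lem:degree}
Let $x = \Pi_{l}x$ and $y = \Pi_{l'}y$.
\begin{enumerate}[(1)]
\item The components of $x\otimes y$ have degree $l + l' - 2j$ with $0\leqslant j\leqslant\min(l, l')$, and
\begin{equation*}
\|\Pi_{l+l'-2j}(x\otimes y)\|\leqslant\epsilon^{2j}\|x\|\|y\|.
\end{equation*}
\item If $l\geqslant 1$, the components of $\eta'(x)$ have degree $l+2$, $l$ or $l-2$, and
\begin{equation*}
\|(1-\Pi_{l+2})\eta'(x)\|\leqslant 4\epsilon^{2}\|x\|.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
The possible degrees are given by (R3). Splitting the ambient spaces into mutually orthogonal irreducible subrepresentations, we may assume that $x\in H_{w}$ and $y\in H_{w'}$, where these spaces are now built from $V'$.

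Let $w = ag$ and $w' = \overline{g}b$ with $\vert g\vert = j$, and let $c_{j}$ be the contraction of the $j$ innermost pairs of sites. Let $\Phi : H_{ab}\to H_{w}\otimes H_{w'}$ be $c_{j}^{*}$ followed by the orthogonal projection. It is a multiple of an isometry onto the corresponding summand. A word in which consecutive letters are distinct lies in $H_{v}$ for any pattern $v$ of the right length. Take such a word $I'I''\in H_{ab}$. There are at least $(M-2)^{j}$ words $J$ of length $j$ such that $I'J$ and $\overline{J}I''$ have the same property, $\overline{J}$ being the reversed word. Each of the orthonormal vectors $I'J\otimes\overline{J}I''$ has scalar product $1$ with $\Phi(I'I'')$. Hence $\|\Phi\|^{2}\geqslant (M-2)^{j}$, so that for any $z\in H_{w}\otimes H_{w'}$,
\begin{equation}\label{eq:contraction}
\|\Pi_{l+l'-2j}z\| = \frac{\|\Phi^{*}z\|}{\|\Phi\|}\leqslant\epsilon^{2j}\|c_{j}z\|.
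\end{equation}
Since $\|c_{j}(x\otimes y)\|\leqslant\|x\|\|y\|$, this proves (1).

For (2), write $z = \eta'(x) = z_{+} + z_{-}$ according to the components of degree $l+1$ and $l-1$ of $V'\otimes H_{w}$, the second of which may be absent. Since $l\geqslant 1$, contracting the first two sites of $z$, or the last two, gives a cyclic shift of $x$, which has norm $\|x\|$. Thus $\|z_{-}\|\leqslant\epsilon^{2}\|x\|$ by \eqref{eq:contraction}. The contraction of the last two sites of $z_{+} = z - z_{-}$ then has norm at most $\|x\| + \sqrt{M}\|z_{-}\|\leqslant 3\|x\|$. By \eqref{eq:contraction} again, $\|(1-\Pi_{l+2})z_{+}\|\leqslant 3\epsilon^{2}\|x\|$.
\end{proof}

Place the sites of a diagram $m$ on the boundary of a disc and draw the arcs inside. They cut the disc into regions. The \emph{tree of $m$} has the regions as vertices and the arcs as edges, and a vertex is \emph{marked} if the region touches a singleton. We say that $m$ is \emph{reduced} if no arc joins two cyclically consecutive sites. Equivalently, all the leaves (vertices of degree one) of its tree are marked.

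The vector $\xi_{m}^{1}$ is built from copies of $e_{1}$ and of the scalar $1$, using tensor products and one application of $N^{-1/2}\eta$ for each arc. Let $\xi_{m}^{\circ}$ be the vector built in the same way with $N^{-1/2}\eta\circ(1-P_{2})$ in place of $N^{-1/2}\eta$. We call
\begin{equation*}
\kappa_{m} = P_{2}\xi_{m}^{\circ}\in\M_{2}^{w}
\end{equation*}
the \emph{connected part} of $m$. For the empty diagram, $\kappa_{m} = 1$.

\begin{prop}\label{prop:cluster}
If $m$ has $n$ sites, then $\|\kappa_{m}\|_{1}\leqslant (30\epsilon)^{n}$. Moreover, $\kappa_{m} = 0$ unless $m$ is reduced and has an even number of singletons.
\end{prop}

\begin{proof}
Set $\vert x\vert = \sum_{l}(2\epsilon)^{l}\|\Pi_{l}x\|$, so that $\vert e_{1}\vert = 2\epsilon$. By Lemma \ref{lem:degree}(1),
\begin{equation*}
\vert x\otimes y\vert\leqslant\Big(\sum_{j\geqslant 0}4^{-j}\Big)\vert x\vert\vert y\vert = \frac{4}{3}\vert x\vert\vert y\vert.
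\end{equation*}
If $x = \Pi_{l}x$ with $l\geqslant 1$, then $\|\eta'(x)\| = \sqrt{M}\|x\|$ and Lemma \ref{lem:degree}(2) give
\begin{equation*}
\vert\eta(x)\vert\leqslant\Big(1 + (2\epsilon)^{2}\sqrt{M} + 2\,\frac{4\epsilon^{2}}{(2\epsilon)^{2}}\Big)\vert x\vert\leqslant 11\vert x\vert.
\end{equation*}
Since $N^{-1/2}\leqslant\epsilon^{2}$, each arc multiplies $\vert\cdot\vert$ by at most $11\epsilon^{2}$. At most $n$ tensor products are used, so if $m$ has $s$ singletons,
\begin{equation*}
\|\kappa_{m}\|\leqslant\vert\xi_{m}^{\circ}\vert\leqslant (4/3)^{n}(2\epsilon)^{s}(11\epsilon^{2})^{(n-s)/2}\leqslant (5\epsilon)^{n}.
\end{equation*}
The first assertion follows from Lemma \ref{lem:conversion}.

The diagonal matrix with entry $1$ in position $2$ and $-1$ elsewhere belongs to $\HH$ and multiplies $\xi_{m}^{\circ}$ by $(-1)^{s}$. Hence $\kappa_{m} = 0$ for odd $s$. If an arc joins two consecutive sites, then $1-P_{2}$ is applied to a scalar and $\xi_{m}^{\circ} = 0$. If an arc joins the first site to the last one, then $\kappa_{m}$ has the form $P_{2}\eta((1-P_{2})y)$, which vanishes by Lemma \ref{lem:operations}.
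\end{proof}

Let $S$ be a set of arcs of $m$. Removing the corresponding edges splits the tree of $m$ into subtrees. Each subtree $C$ is the tree of a diagram $m_{C}$, possibly empty, formed by the edges of $C$ and the singletons touching its vertices. We call these diagrams the \emph{clusters} of $S$. Let $\kappa_{m, S}$ be the vector which carries $N^{-1/2}\sum_{j}e_{j}\otimes e_{j}$ on each arc of $S$, and $\kappa_{m_{C}}$ on the sites of each cluster. The point of the following statement is that the number of terms is bounded in terms of the singletons alone, however many arcs there are.

\begin{lem}\label{lem:expansion}
For any diagram $m$ with $n$ sites,
\begin{equation*}
P_{2}\xi_{m}^{1} = \sum_{S}\kappa_{m, S} \quad\text{and}\quad \|\kappa_{m, S}\|_{1}\leqslant (30\epsilon)^{n - 2\vert S\vert}.
\end{equation*}
If $m$ is reduced and has $s$ singletons, at most $4^{s}$ terms of the sum are non-zero.
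\end{lem}

\begin{proof}
In the construction of $\xi_{m}^{1}$, write $1 = P_{2} + (1-P_{2})$ before each application of $\eta$, and expand. Consider the term in which $P_{2}$ is chosen for the arcs of $S$ and $1-P_{2}$ for the others. An arc of $S$ together with its content is an $\HH$-invariant vector on consecutive sites. By Lemma \ref{lem:operations}, its insertion commutes with all the projections applied afterwards. Removing these vectors, starting from the innermost ones, shows that the image of this term under $P_{2}$ is $\kappa_{m, S}$.

Putting an arbitrary diagram on the sites of each cluster, and keeping the arcs of $S$, produces a diagram. Therefore $\|\kappa_{m, S}\|_{1}\leqslant\prod_{C}\|\kappa_{m_{C}}\|_{1}$. The clusters have $n - 2\vert S\vert$ sites in total, so Proposition \ref{prop:cluster} gives the bound.

Assume that $m$ is reduced and $\kappa_{m, S}\neq 0$, and consider an unmarked vertex of degree two in the tree of $m$. If exactly one of its edges were in $S$, it would be an unmarked leaf of a cluster, contradicting Proposition \ref{prop:cluster}. Thus $S$ is determined by a set of edges of the tree obtained by suppressing all the unmarked vertices of degree two. That tree has at most $s$ marked vertices, including all its leaves, and at most $s$ vertices of degree at least three. It therefore has at most $2s$ edges.
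\end{proof}

\subsection{The spectrum}

Let $\sigma$ be the action on $V^{w}$ of the permutation matrix which exchanges $e_{1}$ and $e_{2}$. Then $\sigma P_{2} = P_{1}\sigma$ and $\sigma\xi_{m}^{2} = \xi_{m}^{1}$. The restriction $K$ of $\sigma P_{2}$ to $\M_{1}^{w}$ coincides with $P_{1}\sigma P_{1}$, so it is self-adjoint. It is the identity on the space $\mathcal{I}^{w}$ of $\G_{N}$-invariant vectors. Consequently,
\begin{equation}\label{eq:radius}
\|P_{2}P_{1} - E\| \text{ is the spectral radius of } K \text{ on } \M_{1}^{w}/\mathcal{I}^{w}.
\end{equation}

As in the annular theory of \cite{Jon01}, we remove the vectors coming from shorter patterns. Let $\mathcal{D}^{w}\subset\M_{1}^{w}$ be the span of the $\xi_{m}^{1}$ with $m$ non-reduced. It is the sum of the ranges of the maps $\M_{1}^{w'}\to\M_{1}^{w}$ which add an arc between two cyclically consecutive sites. These maps commute with $K$ by Lemma \ref{lem:operations}, and they send $\mathcal{I}^{w'}$ into $\mathcal{I}^{w}$. Thus $K$ induces an operator $\overline{K}$ on $\M_{1}^{w}/\mathcal{D}^{w}$, a space with a basis indexed by the reduced diagrams.

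\begin{prop}\label{prop:reduced}
There is an absolute constant $N_{0}$ such that for $N\geqslant N_{0}$ and every non-empty pattern $w$, all the eigenvalues of $\overline{K}$ have modulus at most $1/M$.
\end{prop}

\begin{proof}
Let $n = \vert w\vert$. If $n$ is odd, each term in Lemma \ref{lem:expansion} has a cluster with an odd number of singletons, so $K = 0$. We treat the even values of $n$ in three steps.

\emph{The case $n = 2$.} The only reduced diagram has two singletons. If the sites are compatible, then
\begin{equation}\label{eq:two}
P_{2}(e_{1}\otimes e_{1}) = \frac{1}{M}\sum_{j\neq 2}e_{j}\otimes e_{j} = \frac{1}{M}\Big(\sum_{j}e_{j}\otimes e_{j} - e_{2}\otimes e_{2}\Big),
\end{equation}
so that $\overline{K} = -1/M$. Otherwise $\overline{K} = 0$.

\emph{The case $n = 4$.} The reduced diagrams are the diagram $m_{0}$ with four singletons and, when the colours allow it, the diagrams $m_{1}$ and $m_{2}$ whose only arc is $\{1, 3\}$ and $\{2, 4\}$ respectively. In a non-crossing pairing of four sites, both pairs join cyclically consecutive sites. Putting $\sum_{j\neq 2}e_{j}\otimes e_{j}$ on them therefore gives $\xi_{m_{0}}^{2}$ modulo non-reduced diagrams. Hence $P_{2}$ maps $(V')^{\otimes 4}$ into $\C\xi_{m_{0}}^{2}$ modulo non-reduced diagrams.

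In particular $m_{0}$ is an eigenvector of $\overline{K}$, and its eigenvalue is the sum of the coefficients of $P_{2}(e_{1}^{\otimes 4})$ in the basis (R1) for $\HH$. This is $0$, $1/M^{2}$ or $2/(M(M+1))$, according to whether $w$ admits zero, one or two non-crossing pairings. In
\begin{equation*}
\xi_{m_{2}}^{1} = N^{-1/2}\sum_{j}e_{1}\otimes e_{j}\otimes e_{1}\otimes e_{j},
\end{equation*}
all the terms with $j\neq 2$ lie in $(V')^{\otimes 4}$, and the term $j = 2$ is handled by \eqref{eq:two} applied to the sites $1$ and $3$. Modulo $m_{0}$, we see that $\overline{K}$ sends $m_{2}$ to $m_{1}/M$, or to $0$ if $m_{1}$ does not exist. The same holds with $m_{1}$ and $m_{2}$ exchanged. The remaining eigenvalues thus belong to $\{0, \pm 1/M\}$.

\emph{The case $n\geqslant 6$.} Let $m$ be reduced with $s$ singletons, and expand $P_{2}\xi_{m}^{1}$ with Lemma \ref{lem:expansion}. We always have $n - 2\vert S\vert\geqslant s$. Hence the terms with $n - 2\vert S\vert\geqslant 6$ have total $\ell^{1}$-norm at most
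\begin{equation*}
4^{s}(30\epsilon)^{\max(s, 6)}\leqslant (120\epsilon)^{6}.
\end{equation*}

Consider now a non-zero term with $n - 2\vert S\vert\leqslant 4$. The set $S$ is non-empty, and since $m$ is reduced, any arc of $S$ has singletons on both sides. So at least two clusters contain singletons, and each contains an even number of them. This forces $s = 4$, and $S$ must be the set of all arcs. The tree then has exactly two marked vertices, so it is a path with these as its ends. Each of the two non-empty clusters thus consists of two cyclically consecutive singletons. By \eqref{eq:two}, this single term has $\ell^{1}$-norm $M^{-2}$ modulo non-reduced diagrams.

Every column of the matrix of $\overline{K}$ therefore has $\ell^{1}$-norm at most
\begin{equation*}
120^{6}(M-2)^{-3/2} + M^{-2}.
\end{equation*}
This bounds the spectral radius, and it is less than $1/M$ for $M$ large enough.
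\end{proof}

We can now compute the angle.

\begin{thm}\label{thm:angle}
For $N\geqslant N_{0}$ and $i\neq j$, the supremum of $\|P_{i}P_{j} - E\|$ over all unitary representations of $\G_{N}$ is $1/(N-1)$.
\end{thm}\begin{proof}
By symmetry we may take $(i, j) = (2, 1)$, and by (R2) it is enough to consider the spaces $V^{w}$. For $w$ empty there is nothing to prove. Otherwise $\mathcal{I}^{w}\subset\mathcal{D}^{w}$, and $\mathcal{D}^{w}/\mathcal{I}^{w}$ is a quotient, compatibly with $K$, of a direct sum of spaces $\M_{1}^{w'}/\mathcal{I}^{w'}$ with $\vert w'\vert = \vert w\vert - 2$. By induction on $\vert w\vert$ and Proposition \ref{prop:reduced}, the spectral radius in \eqref{eq:radius} is at most $1/M$. This value is attained for $w = \circ\bullet$.
\end{proof}

\section{The spectral gap}\label{sec:gap}

We return to the Kac walk. Recall that $\gamma_{N, k} = k(k-1)/(N(N-1))$. For $n\geqslant 1$, let $\gamma_{N, k}^{(n)}$ be the largest $\gamma\in [0, 1]$ such that
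\begin{equation*}
1 - T\geqslant\gamma(1 - E)
\end{equation*}
on all the spaces $V^{w}$ with $\vert w\vert\leqslant n$. Then $\gamma(\varphi_{N, k}) = \inf_{n}\gamma_{N, k}^{(n)}$.

\subsection{Upper bound}

The slowest mode is a crossing of two strings carrying different letters.

\begin{prop}\label{prop:upper}
For all $2\leqslant k\leqslant N$, the vector
\begin{equation*}
X = \sum_{i\neq j}e_{i}\otimes e_{j}\otimes e_{i}\otimes e_{j}\in V^{\circ\circ\bullet\bullet}
\end{equation*}
satisfies $EX = 0$ and $TX = (1 - \gamma_{N, k})X$.
\end{prop}

\begin{proof}
Fix $A\subset [N]$. The terms with $i, j\notin A$ are $\G_{A}$-invariant. For fixed $j\notin A$, the sum over $i\in A$ is $\G_{A}$-invariant, and likewise with $i$ and $j$ exchanged. The terms with $i, j\in A$ are orthogonal to all non-crossing pairings, so $E_{A}$ kills them. Taking $A = [N]$ gives $EX = 0$. For the second equality, note that a random set of size $k$ contains two given indices with probability $\gamma_{N, k}$.
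\end{proof}

\subsection{Lower bound}

We use the induction on $N$ of Carlen, Carvalho and Loss \cite{CCL03}, which carries over to quantum groups without change. Let $a_{N}^{(n)}$ be the maximum of $\|P_{2}P_{1} - E\|$ on the spaces $V^{w}$ with $\vert w\vert\leqslant n$.

\begin{lem}\label{lem:induction}
For $2\leqslant k < N$,
\begin{equation*}
\gamma_{N, k}^{(n)}\geqslant\prod_{j=k+1}^{N}\frac{j-1}{j}\Big(1 - a_{j}^{(n)}\Big).
\end{equation*}
\end{lem}

\begin{proof}
The operators $F_{i} = P_{i} - E$ are projections, and $\|F_{i}F_{j}\|\leqslant a_{N}^{(n)}$ for $i\neq j$. The norm of $\sum_{i}F_{i}$ is that of the block matrix $(F_{i}F_{j})_{i, j}$, hence at most $1 + (N-1)a_{N}^{(n)}$. It follows that
\begin{equation*}
\frac{1}{N}\sum_{i=1}^{N}(1 - P_{i})\geqslant\frac{N-1}{N}\Big(1 - a_{N}^{(n)}\Big)(1 - E).
\end{equation*}
Now $T$ is the average over $i$ of the transition operators $T_{i}$ of the Kac walks on $\G_{[N]\setminus\{i\}}$. The restriction of $V^{w}$ to this subgroup is a direct sum of tensor powers of length at most $n$, so
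\begin{equation*}
1 - T_{i}\geqslant\gamma_{N-1, k}^{(n)}(1 - P_{i}).
\end{equation*}
We average over $i$ and conclude by induction, starting from $\gamma_{k, k}^{(n)} = 1$.
\end{proof}

The two bounds match exactly.

\begin{thm}\label{thm:gap}
There is an absolute constant $k_{0}$ such that for all $N > k\geqslant k_{0}$, the Kac walk on $O_{N}^{+}$ or $U_{N}^{+}$ with blocks of size $k$ has spectral gap
\begin{equation*}
\gamma(\varphi_{N, k}) = \frac{k(k-1)}{N(N-1)}.
\end{equation*}
Consequently, for every integer $t\geqslant 1$ and every $x\in\O(\G_{N})$,
\begin{equation*}
\big\|(\id\otimes\varphi_{N, k}^{\ast t})\D(x) - h(x)1\big\|_{2}\leqslant (1 - \gamma_{N, k})^{t}\,\|x - h(x)1\|_{2},
\end{equation*}
and the constant is optimal.
\end{thm}

\begin{proof}
Take $k_{0} = N_{0} - 1$. By Theorem \ref{thm:angle}, $a_{j}^{(n)}\leqslant 1/(j-1)$ for all $j > k$ and all $n$. Lemma \ref{lem:induction} then yields
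\begin{equation*}
\gamma(\varphi_{N, k})\geqslant\prod_{j=k+1}^{N}\frac{j-2}{j} = \frac{k(k-1)}{N(N-1)}.
\end{equation*}
The reverse inequality is Proposition \ref{prop:upper}. The last assertion follows because $T$ is self-adjoint.
\end{proof}

\subsection{Small blocks}

In this subsection $\G_{N} = O_{N}^{+}$, and we write $H_{n}$ for the irreducible representation of degree $n$. Its character is $u_{n}(\chi)$, where $\chi = \sum_{i}u_{ii}$ and the polynomials $u_{n}$ are given by $u_{0} = 1$, $u_{1} = x$ and $xu_{n} = u_{n+1} + u_{n-1}$. Let $\log^{*}n$ be the number of times the logarithm must be applied to $n$ to get a number which is at most $1$.

The cluster expansion needs $N$ to be large. For $N\geqslant 4$ we use instead the fact that a vector fixed by a stabilizer must look atypical on some interval of logarithmic length.

\begin{prop}\label{prop:logstar}
For each $N\geqslant 4$ there is $c_{N} > 0$ such that $1 - a_{N}^{(n)}\geqslant c_{N}^{1+\log^{*}n}$ for all $n\geqslant 1$.
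\end{prop}

\begin{proof}
Constants in this proof may depend on $N$. Let $\psi = h_{[N]\setminus\{1\}}\ast h_{[N]\setminus\{2\}}\ast h_{[N]\setminus\{1\}}$, a tracial state with $\widehat{\psi} = P_{1}P_{2}P_{1}$. Let $\lambda_{n} = (a_{N}^{(n)})^{2}$ be the maximum of its norms on $H_{1}, \ldots, H_{n}$. By \cite{BCV17}, two stabilizers generate $O_{N}^{+}$ for $N\geqslant 4$, meaning that their common invariant vectors are invariant. Hence $\lambda_{n} < 1$ for each $n$.

Let $\xi\in H_{n}$ be a unit eigenvector of $\widehat{\psi}$ with eigenvalue $\lambda > 0$, so that $\xi = P_{1}\xi$. Fix $1\leqslant l\leqslant n$. Let $\Gamma$ be the free product of $N-1$ copies of $\Z_{2}$, with generators $g_{2}, \ldots, g_{N}$, and set $g_{1} = 1$. Call a word $i_{1}\cdots i_{r}$ \emph{trivial} if $g_{i_{1}}\cdots g_{i_{r}} = 1$. By (R1), $\xi$ is a combination of trivial words.

Each trivial word of length $n$ has a trivial factor of length between $l$ and $2l$. Indeed, a shortest trivial factor of length at least $l$ is a single letter, or a concatenation of two shorter trivial words, or of the form $ivi$ with $v$ trivial. For an interval $I$ of sites, let $b_{I}$ be the projection onto the span of the words whose restriction to $I$ is trivial. We have shown that
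\begin{equation}\label{eq:witness}
\sum_{l\leqslant\vert I\vert\leqslant 2l}\|b_{I}\xi\|^{2}\geqslant 1.
\end{equation}

Fix such an interval, of length $j$. On $V^{\otimes j}$, $b_{I}$ is the Haar projection of the subgroup $\widehat{\Gamma}\subset O_{N}^{+}$ given by $u\mapsto\diag(g_{1}, \ldots, g_{N})$. It therefore preserves $H_{j}$. Let $b$ be its product with the projection onto $H_{j}$, so that $b\xi = b_{I}\xi$. By \cite{Kes59}, the norm of $g_{1} + \cdots + g_{N}$ in the regular representation is at most $\beta = 1 + 2\sqrt{N-2}$, and $2 < \beta < N$. Since the roots of $u_{j}$ are symmetric and lie in $[-2, 2]$,
\begin{equation*}
\frac{\Tr(b)}{\dim H_{j}}\leqslant\frac{u_{j}(\beta)}{u_{j}(N)}\leqslant\theta^{j}, \quad\text{where } \theta = \beta/N < 1.
\end{equation*}

Let $U = u^{\otimes n}$ and, for an integer $t\geqslant 1$, let $b_{t} = (\id\otimes\psi^{\ast t})(U^{*}(b\otimes 1)U)$. The Schwarz inequality for the completely positive map $\id\otimes\psi^{\ast t}$ gives
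\begin{equation*}
\langle b_{t}\xi, \xi\rangle\geqslant\|b\,\widehat{\psi}^{\,t}\xi\|^{2} = \lambda^{2t}\|b_{I}\xi\|^{2}.
\end{equation*}
In $b_{t}$, the factors of $U$ to the left of $I$ cancel by unitarity. Those to the right of $I$ cancel by traciality, as in Lemma \ref{lem:operations}. Thus $b_{t}$ acts only on the sites of $I$, where it is obtained from $b$ by applying $\psi^{\ast t}$ in the representation $B(H_{j})\simeq H_{0}\oplus H_{2}\oplus\cdots\oplus H_{2j}$. The Hilbert-Schmidt norm of $b$ is at most $N^{j/2}$, so
\begin{equation*}
\|b_{t}\|\leqslant\theta^{j} + N^{j/2}\lambda_{2j}^{t}.
\end{equation*}
Combining this with \eqref{eq:witness}, we obtain
\begin{equation*}
\lambda^{2t}\leqslant n(l+1)\big(\theta^{l} + N^{l}\lambda_{4l}^{t}\big).
\end{equation*}

Choose $t = \lceil l\ln(N/\theta)/(1-\lambda_{4l})\rceil$, so that $N^{l}\lambda_{4l}^{t}\leqslant\theta^{l}$. Choose also $l = l(n) = \lceil C\ln n\rceil$, with $C$ such that $2n(l+1)\theta^{l}\leqslant\theta^{l/2}$ for large $n$. Then $\lambda^{2t}\leqslant\theta^{l/2}$, whence $1 - \lambda\geqslant c(1 - \lambda_{4l})$ for a constant $0 < c < 1$. Since $l(n)$ and $\lambda_{n}$ are non-decreasing, this gives, for all large $n$,
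\begin{equation*}
1 - \lambda_{n}\geqslant c\,(1 - \lambda_{4l(n)}).
\end{equation*}
After $O(\log^{*}n)$ iterations the index is bounded, and the result follows.
\end{proof}

\begin{thm}\label{thm:small}
There is an absolute constant $c > 0$ such that for the Kac walk on $O_{N}^{+}$, for all $N > k\geqslant 3$ and all $n\geqslant 4$,
\begin{equation*}
c^{1+\log^{*}n}\,\gamma_{N, k}\leqslant\gamma_{N, k}^{(n)}\leqslant\gamma_{N, k}.
\end{equation*}
\end{thm}

\begin{proof}
In Lemma \ref{lem:induction}, use Theorem \ref{thm:angle} for $j\geqslant N_{0}$ and Proposition \ref{prop:logstar} for the finitely many $j$ with $4\leqslant j < N_{0}$. The upper bound is Proposition \ref{prop:upper}.
\end{proof}

This argument does not extend to $k = 2$, because $\beta = N$ when $N = 3$. This reflects the amenability of the dual of $O_{2}^{+}$.

\section{The law of the character}\label{sec:character}

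We now fix $k\geqslant 2$ and a pattern $w$ of length $n$, and we let $N$ go to infinity. Implicit constants may depend on $k$ and $w$, and $\G_{N}$ is again either $O_{N}^{+}$ or $U_{N}^{+}$. Let $\mathcal{P}_{2}(w)$ be the set of all pairings of the sites into compatible pairs, and let $\cro(\pi)$ be the number of crossings of $\pi\in\mathcal{P}_{2}(w)$. We will describe the bottom of the spectrum of $L = 1 - T$ on $V^{w}$, starting with a comparison with the classical group.

\begin{lem}\label{lem:fast}
There is $c > 0$ such that for large $N$, the operator $L$ has at most $\vert\mathcal{P}_{2}(w)\vert$ eigenvalues smaller than $c/N$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $G$ be the classical group $SO_{N}$ or $U_{N}$, and $\Omega\geqslant 0$ its Casimir operator on $V^{w}$. Let $\Omega_{ij}$ be the Casimir operator of the subgroup acting on the coordinates $i$ and $j$. It is bounded by a constant $C$ depending only on $n$, and it vanishes on the $\G_{A}$-invariant vectors when $i, j\in A$. Thus $1 - E_{A}\geqslant\Omega_{ij}/C$ in that case. Averaging gives
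\begin{equation*}
L\geqslant\frac{2}{CN(N-1)}\sum_{i < j}\Omega_{ij}\geqslant\frac{2\,\Omega}{CN(N-1)}.
\end{equation*}
On the non-trivial irreducible subrepresentations of $V^{w}$ we have $\Omega\geqslant N-1$. By classical invariant theory, the $G$-invariant vectors form a space of dimension $\vert\mathcal{P}_{2}(w)\vert$ for $N > n$. We conclude by the min-max principle.
\end{proof}

Next we build approximate eigenvectors, modelled on the vector $X$ of Proposition \ref{prop:upper}. Call a map $f : \pi\to [N]$ \emph{proper} if it gives different letters to any two crossing pairs, and let $e_{f}$ be the word it defines. Set
\begin{equation*}
\zeta_{\pi} = N^{-n/4}\sum_{f\text{ proper}}e_{f}.
\end{equation*}
The proportion of non-injective maps is $O(1/N)$, so these vectors are asymptotically orthonormal.

\begin{lem}\label{lem:slow}
For $\pi, \pi'\in\mathcal{P}_{2}(w)$, we have $\|L\zeta_{\pi}\| = O(N^{-2})$ and
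\begin{equation*}
\langle L\zeta_{\pi}, \zeta_{\pi'}\rangle = \gamma_{N, k}\big(\cro(\pi)\delta_{\pi\pi'} + o(1)\big).
\end{equation*}
\end{lem}

\begin{proof}
For $\vert A\vert = k$ and a set $B$ of pairs of $\pi$, let $\zeta_{A, B}$ be the part of $\zeta_{\pi}$ corresponding to the maps with $f^{-1}(A) = B$. Its norm is $O(N^{-\vert B\vert/2})$. If $B$ contains no crossing, the letters on $B$ range freely over $A$, so $E_{A}\zeta_{A, B} = \zeta_{A, B}$. If $B$ consists of exactly two pairs which cross, then $E_{A}\zeta_{A, B} = 0$, as in Proposition \ref{prop:upper}. Therefore
\begin{equation*}
L\zeta_{\pi} = \Av_{A}\sum_{B\text{ with a crossing}}\zeta_{A, B} - \Av_{A}E_{A}r_{A},
\end{equation*}
where $r_{A}$ is the sum of the $\zeta_{A, B}$ such that $B$ has a crossing and $\vert B\vert\geqslant 3$.

In the first term, each $e_{f}$ is multiplied by the probability that $f^{-1}(A)$ contains a crossing. This probability is at most $\cro(\pi)\gamma_{N, k}$, and it equals $\cro(\pi)\gamma_{N, k} + O(N^{-3})$ when $f$ is injective. The first term is thus $\cro(\pi)\gamma_{N, k}\zeta_{\pi}$, up to a vector of norm $o(N^{-2})$.

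For the second term, let $Q_{A}$ be the projection onto the span of the words having at least six letters in $A$. It commutes with $E_{A}$ and fixes $r_{A}$, and $\|r_{A}\| = O(N^{-3/2})$. Hence, for any vector $y$,
\begin{equation*}
\vert\langle\Av_{A}E_{A}r_{A}, y\rangle\vert\leqslant O(N^{-3/2})\big(\Av_{A}\|Q_{A}y\|^{2}\big)^{1/2}.
\end{equation*}
Since $\Av_{A}Q_{A}\leqslant nk/N$, the second term has norm $O(N^{-2})$. Since $\|Q_{A}\zeta_{\pi'}\| = O(N^{-3/2})$, its scalar product with $\zeta_{\pi'}$ is $O(N^{-3})$.
\end{proof}

We are ready for the last result. Write $\chi^{\circ} = \chi$ and $\chi^{\bullet} = \chi^{*}$, where $\chi = \sum_{i}u_{ii}$, and use the convention $0^{0} = 1$.

\begin{thm}\label{thm:qgaussian}
Fix $k\geqslant 2$ and a pattern $w$ of length $n$. As $N\to\infty$, the spectrum of $1-T$ on $V^{w}$ consists of one eigenvalue $\gamma_{N, k}(\cro(\pi) + o(1))$ for each $\pi\in\mathcal{P}_{2}(w)$, and of eigenvalues which are at least $c/N$.

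Moreover, let $(t_{N})$ be integers such that $t_{N}/(N\ln N)\to\infty$ and $\gamma_{N, k}t_{N}\to\tau\in [0, \infty]$. Then, with $q = e^{-\tau}$,
\begin{equation*}
\varphi_{N, k}^{\ast t_{N}}\big(\chi^{w_{1}}\cdots\chi^{w_{n}}\big)\longrightarrow\sum_{\pi\in\mathcal{P}_{2}(w)}q^{\cro(\pi)}.
\end{equation*}
In other words, $\chi$ converges in $*$-distribution to a $q$-Gaussian variable \cite{BS91} in the orthogonal case, and to a $q$-circular variable \cite{MN01} in the unitary case.
\end{thm}

\begin{proof}
Let $R$ be the spectral projection of $L$ associated to $[0, c/N[$. By Lemma \ref{lem:slow},
\begin{equation*}
\|(1-R)\zeta_{\pi}\|\leqslant\frac{N}{c}\|L\zeta_{\pi}\| = O(1/N).
\end{equation*}
The vectors $R\zeta_{\pi}$ are thus asymptotically orthonormal, and by Lemma \ref{lem:fast} they form a basis of the range of $R$. Moreover,
\begin{equation*}
\langle LR\zeta_{\pi}, R\zeta_{\pi'}\rangle = \langle L\zeta_{\pi}, \zeta_{\pi'}\rangle + O(N^{-3}).
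\end{equation*}
The matrix of $L/\gamma_{N, k}$ in this basis therefore converges to the diagonal matrix with entries $\cro(\pi)$. This proves the first assertion. By (R1), the eigenvalues attached to non-crossing pairings are exactly $0$.

The moment in the statement is the trace of $T^{t_{N}}$ on $V^{w}$. The range of $1-R$ contributes at most $N^{n}(1-c/N)^{t_{N}}$, which tends to $0$. The eigenvalue attached to $\pi$ contributes $q^{\cro(\pi)}$ in the limit.
\end{proof}

The appearance of the weights $q^{\cro(\pi)}$ is reminiscent of Speicher's central limit theorem \cite{Spe92}, in which the commutation rule of each pair of variables is chosen at random. Here it is the walk which decides whether two strings have met. On $O_{N}^{+}$, the law of $\chi$ is asymptotically Gaussian for $N\ln N\ll t\ll N^{2}$, and it becomes semicircular only for $t\gg N^{2}$. At each time $t\sim\tau/\gamma_{N, k}$ with $0 < \tau < \infty$, its fourth moment tends to $2 + e^{-\tau}$. The transition thus takes a time comparable to the time at which it occurs, in contrast with the cut-off of the central walks of \cite{Fre19, Fre18}.

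\end{document}
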